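\documentclass[aps,prb,reprint,10pt,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs,microtype}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\begin{document}
\raggedbottom
\title{Sharp limits and universal design of critical--localized reentry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A matched-dimer quasiperiodic chain with tunable spacers was recently shown, with computer assistance, to carry up to $1.75\%$ of its spectrum through three critical--localized returns. We determine how far this effect extends. For a cell of $\kappa$ sites, an exact formula for the integrated density of states (IDS) shows that $\kappa$ equally spaced IDS labels are never critical, so a returning interval has weight below $1/\kappa$. This limit is sharp for every $\kappa\ge6$. Intervals of weight arbitrarily close to $1/\kappa$ make $\kappa-2$ returns, and in long cells the number can grow faster than linearly. Unions of intervals can cover almost the whole spectrum: for any $N$ and $\epsilon>0$, a fixed fraction larger than $1-\epsilon$ makes $N$ returns in a cell of $O(N/\epsilon^3)$ sites, and the linear order in $N$ is optimal. Finally, any prescribed pair of disjoint compact regions of the label--control plane can be made critical and localized, respectively, apart from labels of total weight $\epsilon$. All results are analytical and concern the infinite chain.
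\end{abstract}
\maketitle

\section{Introduction}
Uncorrelated disorder localizes all states of a one-dimensional lattice \cite{Anderson,Abrahams}. A quasiperiodic potential instead allows a transition at finite strength \cite{AubryAndre,Jitomirskaya}, and mosaic modulations give exact mobility edges \cite{WangMosaic}. If the potential is unbounded, or the hoppings come arbitrarily close to zero, critical states take the place of extended ones. The resulting anomalous mobility edges are known exactly for secant-type potentials \cite{Liu} and matched-dimer chains \cite{Zhou,WangZhou}, and critical states of this kind have been observed in superconducting qubit arrays \cite{Huang}.

Localization can also be undone and restored as one parameter grows. Such reentry occurs in dimerized and staggered chains \cite{Roy,Padhan,ChangPRA} and can involve critical states \cite{Allard,Wei}. Analytical accounts are recent. Chang et al.\ explained the recovery of a packet with fixed integrated-density-of-states (IDS) labels \cite{ChangMechanism}, and Yildiz and Tanatar proved one recovery of a zero Lyapunov exponent for a third of the lower band of a dimer chain \cite{Yildiz}. The closest work is that of Wang, Chang, Ruan, and Long \cite{Source}, who inserted tunable spacers between matched dimers and classified the spectrum. For a nine-site cell found by numerical search, they certified three critical--localized returns of a fixed IDS interval with weight up to $0.0175$, without obtaining an upper limit. How large can the returning fraction be, and how often can it return?

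A second question concerns design. In Ref.~\cite{Source}, two spacer offsets place the endpoints of one return numerically in a finite chain, and an affine change of the control moves all returns together. Can all windows of the infinite chain be placed independently, and can different parts of the spectrum follow different patterns?

We answer these questions in the same model, changing only the spacers. An exact IDS identity expresses the critical labels of each reference band through the values of one polynomial at its two edges. It implies that a returning interval has weight below $1/\kappa$, where $\kappa$ is the cell length, and that $N$ returns of total weight $\mathcal W$ require $\kappa>N\mathcal W$. A single barrier site reaches the first limit. A short switch followed by an array of wells reaches the second, up to a factor depending only on $\mathcal W$, for every $\mathcal W<1$. The same structure realizes any prescribed phase diagram to any accuracy. Table~\ref{tab:summary} compares these results with the earlier certificate.

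\begin{table}[b]
\caption{Returns of a fixed set of IDS labels in the infinite chain. An arrow means that every smaller weight is attained. The last row uses a union of intervals and holds for all integers $N\ge1$ and $p\ge7$; the other rows use one interval.}
\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lccc}
Design & Cell length & Returns & Weight\\
\hline
Ref.~\cite{Source} & $9$ & $3$ & $\to0.0175$\\
Sec.~\ref{sec:six} & $6$ & $4$ & $\to1/6$\\
Sec.~\ref{sec:long} & $9$ & $7$ & $\to1/9$\\
Sec.~\ref{sec:long} & large $\kappa$ & $\kappa e^{c_0\sqrt{\ln\kappa}}$ & $\to1/\kappa$\\
Sec.~\ref{sec:linear} & $\le13p^3N$ & $N$ & $>1-6/p$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Model and returns of a fixed spectral fraction}\label{sec:model}
The chain of Ref.~\cite{Source} has $\kappa\ge3$ sites $|n,r\rangle$ in cell $n$. Sites $r=0,1$ form the dimer and the others are spacers. Writing $|s_n\rangle=|n,0\rangle+|n,1\rangle$ and $|n,\kappa\rangle=|n+1,0\rangle$, its Hamiltonian in units of the regular hopping is
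\begin{align}
H(g)={}&\sum_nJ_n|s_n\rangle\langle s_n|
+\sum_n\sum_{r=2}^{\kappa-1}u_r(g)|n,r\rangle\langle n,r|\nonumber\\
&+\sum_n\sum_{r=1}^{\kappa-1}\bigl(|n,r\rangle\langle n,r+1|+\mathrm{H.c.}\bigr).\label{eq:H}
\end{align}
Here $J_n=2\cos(2\pi\alpha n+\theta)$ with irrational $\alpha$, and the control $g$ enters only through $u_r(g)=w_r+v_rg$. A \emph{design} is a choice of $\kappa$ and of the real numbers $w_r,v_r$.

Define
\begin{equation}
\begin{gathered}
S(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad A=-P\,S(2E),\\
P=S(E-u_{\kappa-1})\cdots S(E-u_2).
\end{gathered}\label{eq:A}
\end{equation}
The two polynomials in $(E,g)$ that govern the chain are \cite{Source}
\begin{equation}
\Delta=\Tr A,\qquad \tau=(-E,1)\,A\,(1,E)^{\mathsf T}.\label{eq:tau}
\end{equation}
The energies with $|\Delta|\le2$ form the reference bands.

We use the following classification from Sec.~III\,C and Appendix~B of Ref.~\cite{Source}. For $\alpha=(\sqrt5-1)/2$ there is a full-measure set of phases, independent of the spacer energies, on which the spectrum in $\{|\Delta|<2\}$ is purely singular continuous with zero Lyapunov exponent. On the same set, the spectrum in $\{|\Delta|>2\}$ is pure point with exponentially decaying eigenfunctions, and its Lyapunov exponent per cell is $\operatorname{arcosh}(|\Delta|/2)$.

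Let $\mathcal N_g$ be the IDS per site, which is continuous in energy (Appendix~C of Ref.~\cite{Source}). A label $f\in(0,1)$ has the quantile energy $E_g(f)=\inf\{E:\mathcal N_g(E)\ge f\}$. We call the label critical (C) at $g$ if $|\Delta(E_g(f),g)|<2$ and localized (L) if $|\Delta(E_g(f),g)|>2$. Our assignments of C and L hold for every irrational $\alpha$, with designs that do not depend on $\alpha$. At the golden frequency, the classification converts them into spectral types.

A \emph{selection} $F$ is a fixed finite union of closed label intervals of positive length. Its weight $\mathcal W$ is its total length. It makes $N$ \emph{returns} if there are controls
\begin{equation}
g_1<g_1'<g_2<\dots<g_N<g_N'\label{eq:returns}
\end{equation}
such that all of $F$ is C at every $g_k$ and all of $F$ is L at every $g_k'$. The C--L--C--L--C--L sequence of Ref.~\cite{Source} has $N=3$.

\section{Exact count of the critical labels}\label{sec:count}
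\subsection{Decoupled cell and reference bands}
Setting every $J_n$ to zero cuts the chain into identical blocks. Each is the $\kappa\times\kappa$ Jacobi matrix $T$ with unit hoppings and diagonal $(0,u_2,\ldots,u_{\kappa-1},0)$. Let $\mu_1<\dots<\mu_\kappa$ be its eigenvalues and $G=(E-T)^{-1}$. Appendix~\ref{app:ids} shows that
\begin{equation}
\tau=\det(E-T)=\frac1{G_{1\kappa}},\qquad
\frac\Delta\tau=-G_{11}-G_{\kappa\kappa},\label{eq:resolvent}
\end{equation}
and that the $\kappa-1$ reference bands $[B_j^-,B_j^+]$ satisfy
\begin{equation}
\mu_j\le B_j^-<B_j^+\le\mu_{j+1}.\label{eq:interlace}
\end{equation}
We call $b_j^\pm(g)=|\tau(B_j^\pm(g),g)|$ the \emph{edge couplings}.

\subsection{IDS identity and pinned labels}\label{sec:identity}
Let $(Ky)_n=y_{n+1}+y_{n-1}$, and let $\nu_b(x)$ be the IDS of the secant operator $K-b/J_n$ at energy $x$. If $\tau\ne0$ and exactly $j$ of the $\mu_i$ lie below $E$, then
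\begin{equation}
\kappa\,\mathcal N_g(E)=j-\tfrac12+\nu_{|\tau|}(\sigma\Delta),\qquad \sigma=\operatorname{sgn}\tau.\label{eq:IDS}
\end{equation}
The proof is an inertia count (Appendix~\ref{app:ids}).

Because the secant potential is unbounded in both directions, $0<\nu_b(x)<1$ for $b>0$. Hence $\kappa\mathcal N_g$ is smaller than $j-\tfrac12$ below $\mu_j$ and larger above it, and
\begin{equation}
E_g\!\left(\frac{j-1/2}{\kappa}\right)=\mu_j(g),\qquad j=1,\ldots,\kappa.\label{eq:pinned}
\end{equation}
By Eq.~\eqref{eq:interlace}, these \emph{pinned labels} are never critical. Labels with $|\kappa f-j|<\tfrac12$ have their quantiles in $(\mu_j,\mu_{j+1})$ and can meet only band $j$.

At the band edges, Eq.~\eqref{eq:IDS} becomes
\begin{equation}
\kappa\,\mathcal N_g(B_j^\pm)=j\pm m(b_j^\pm),\qquad m(b)=\tfrac12-\nu_b(-2).\label{eq:law}
\end{equation}
The function $m$ is the same for all designs. It is nonincreasing, takes values in $[0,\tfrac12]$, and obeys
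\begin{equation}
m(b)\ge\tfrac12-\tfrac34b^{1/3},\qquad m(b)=0\ \text{ for }b>8.\label{eq:m}
\end{equation}
A label is therefore C if $-m(b_j^-)<\kappa f-j<m(b_j^+)$ for some $j$, and L if it lies outside the closures of all these ranges. The total critical weight is exactly $\kappa^{-1}\sum_j[m(b_j^-)+m(b_j^+)]$. In the nine-site example of Ref.~\cite{Source}, all three certified critical ranges indeed lie between the pinned labels $1/2$ and $11/18$ that enclose band~5.

Two sufficient conditions replace numerical state counts in what follows. For $0<\epsilon<1$ define
\begin{equation}
I_j(\epsilon)=\{f:|\kappa f-j|\le(1-\epsilon)/2\},
\end{equation}
an interval of weight $(1-\epsilon)/\kappa$. Then
\begin{align}
b_j^\pm<(2\epsilon/3)^3\ \text{at both edges}&\ \Longrightarrow\ I_j(\epsilon)\text{ is C},\label{eq:critC}\\
|\tau|>8\ \text{on }[B_j^-,B_j^+]&\ \Longrightarrow\ I_j(\epsilon)\text{ is L}.\label{eq:critL}
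\end{align}
The first follows from Eq.~\eqref{eq:m}. The second follows from the inequality
\begin{equation}
|\tau|\le4+2|\Delta|\quad\text{at every quantile energy},\label{eq:quantile}
\end{equation}
also proved in Appendix~\ref{app:ids}. Both conditions are open. Each assignment obtained below thus persists on a neighborhood of its control and under small errors in $w_r$ and $v_r$.

\subsection{Limits on weight and number of returns}\label{sec:limits}
A critical interval must avoid the pinned labels. Thus, \emph{in every design, a returning interval has weight}
\begin{equation}
\mathcal W<1/\kappa.\label{eq:weightbound}
\end{equation}
Equation~\eqref{eq:law} also limits the number of returns. Each switch between C and L forces an edge coupling across a fixed threshold, which is an intersection of two algebraic curves in the $(E,g)$ plane. Appendix~\ref{app:bounds} counts these intersections and shows that \emph{any selection with $N$ returns satisfies}
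\begin{equation}
N\le\tfrac12\kappa(\kappa-1),\qquad N\mathcal W<\kappa.\label{eq:countbound}
\end{equation}

\section{Returns of an interval with optimal weight}\label{sec:interval}
\subsection{Level crossings across a barrier}\label{sec:barrier}
Give one spacer a large control-independent energy $\Lambda$. Deleting this site splits $T$ into blocks $T_{\rm L}$ and $T_{\rm R}$. Let $\lambda_1\le\dots\le\lambda_{\kappa-1}$ be their combined eigenvalues. At fixed $g$, and for $1\le j\le\kappa-2$, Appendix~\ref{app:barrier} proves that, as $\Lambda\to+\infty$,
\begin{equation}
\begin{aligned}
\lambda_j=\lambda_{j+1}&\ \Longrightarrow\ \max_{[B_j^-,B_j^+]}|\tau|\to0,\\
\lambda_j<\lambda_{j+1}&\ \Longrightarrow\ \min_{[B_j^-,B_j^+]}|\tau|\to\infty.
\end{aligned}\label{eq:dichotomy}
\end{equation}
By Eqs.~\eqref{eq:critC} and~\eqref{eq:critL}, each isolated crossing of $\lambda_j$ and $\lambda_{j+1}$ produces a return of $I_j(\epsilon)$ once $\Lambda$ is large enough. The blocks fix the number of returns, and the barrier brings the weight as close to $1/\kappa$ as desired.

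\subsection{Four returns in a six-site cell}\label{sec:six}
Take $\kappa=6$ and
\begin{equation}
\begin{aligned}
u_2&=g-\tfrac4{315}(g+9),&u_3&=\tfrac32g-\tfrac{31}4,\\
u_4&=\Lambda,&u_5&=g.
\end{aligned}\label{eq:six}
\end{equation}
The largest eigenvalue $E>0$ of $T_{\rm R}$ satisfies $g=E-1/E$. On this branch, $E(E-u_2)-1=4E(g+9)/315$, and direct expansion gives
\begin{equation}
\det(E-T_{\rm L})=-\frac{(2E-1)(E-1)(E-2)(E-3)}{315E}.\label{eq:quartic}
\end{equation}
At each of the four roots, the eigenvector $(1,E,4E(g+9)/315)$ of $T_{\rm L}$ is positive, so $E$ is also the largest eigenvalue of $T_{\rm L}$. The roots are simple. The top levels of the two blocks therefore exchange order exactly at
\begin{equation}
g=-\tfrac32,\quad 0,\quad \tfrac32,\quad \tfrac83.
\end{equation}
These are crossings of $\lambda_4$ and $\lambda_5$. Consequently, \emph{any closed interval inside $(7/12,3/4)$ makes four returns for all large $\Lambda$}. The weight can approach $1/6$, more than nine times the value certified in Ref.~\cite{Source}.

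\subsection{Longer cells}\label{sec:long}
Each added site supplies another return. Suppose that the difference of the two top levels has strictly alternating signs at $t_0<\dots<t_N$. Choose the block whose top level is lower at $t_N$, and extend it, next to the barrier, by a site with energy $R(g-t_N-1)$. As $R\to+\infty$, this site moves to $-\infty$ at $t_0,\ldots,t_N$ and leaves the signs there unchanged. At $t_{N+1}=t_N+2$ it raises the top level of its block to at least $R$, which reverses the sign once more.

We start from Eq.~\eqref{eq:six}, repeat this step, and choose $\Lambda$ last. The zeros of the difference serve as the $g_k$ in Eq.~\eqref{eq:returns}, and the $t_k$ as the $g_k'$. Hence, \emph{for every $\kappa\ge6$ and $0<\epsilon<1$, there is a design in which $I_{\kappa-2}(\epsilon)$ makes $\kappa-2$ returns}. This shows that Eq.~\eqref{eq:weightbound} is sharp. For $\kappa=9$, the interval $[0.723,0.833]$, of weight $0.11$, makes seven returns.

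Levels in the middle of the spectrum can cross more often. For large spacer energies they follow an arrangement of straight lines, whose middle crossings are dual to the halving lines of a planar point set. Using T\'oth's construction \cite{Toth}, Appendix~\ref{app:barrier} shows that \emph{for all large $\kappa$ and every $0<\epsilon<1$, there is a design in which some $I_j(\epsilon)$ makes at least $\kappa e^{c_0\sqrt{\ln\kappa}}$ returns}, with an absolute constant $c_0>0$.

\section{Returns of almost the whole spectrum and inverse design}\label{sec:design}
Equation~\eqref{eq:weightbound} forces the weight of one interval to vanish as the cell grows. A macroscopic fraction can survive only if many intervals $I_j$ return together. We achieve this by concentrating most states near a few energies and controlling the transfer matrix at those energies.

\subsection{A switch followed by an array of wells}\label{sec:wells}
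Fix an integer $p\ge7$. The first $\ell$ spacers form a \emph{switch} with arbitrary affine energies. Together with the dimer, it defines the matrix
\begin{equation}
Z(E,g)=-S(E-u_{\ell+1})\cdots S(E-u_2)\,S(2E),\label{eq:Z}
\end{equation}
whose columns we denote by $Z_1,Z_2$. The remaining spacers are $M$ copies of the well $(\Lambda,0,\ldots,0,\Lambda)$, with $p-1$ zeros. We set
\begin{equation}
d=\ell+3,\quad M=pd,\quad \kappa=(p^2+p+1)d-1.\label{eq:sizes}
\end{equation}
For large $\Lambda$, the array has narrow minibands at the energies $e_i=-2\cos(\pi i/p)$, $i=1,\ldots,p-1$. To miniband $i$ we assign the selection
\begin{equation}
F_i=\bigcup_{k=2d}^{M-d-1}I_{(i-1)M+k}(1/p).\label{eq:Fi}
\end{equation}
These labels depend on neither $g$ nor $\Lambda$. Their union $F$ has weight
\begin{equation}
\mathcal W=\frac{(p-1)(p-3)d}{\kappa}\Bigl(1-\frac1p\Bigr)>1-\frac6p.\label{eq:bigweight}
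\end{equation}

The switch decides the sector of each $F_i$, in the following sense (Appendix~\ref{app:wells}). \emph{Given $p$ and $\Delta_0>2$, there is $\delta>0$ such that, for every switch and every compact set of controls, all sufficiently large $\Lambda$ give}
\begin{align}
\min_\pm\|Z(e_i,g)\mp\Id\|\le\delta&\ \Longrightarrow\ F_i\text{ is C},\label{eq:switchC}\\
1+|Z_2(e_i,g)|\le\delta|Z_1(e_i,g)|&\ \Longrightarrow\ F_i\text{ is L}.\label{eq:switchL}
\end{align}
\emph{In the second case, $|\Delta|>\Delta_0$ at all quantiles of $F_i$.} The decay rate per cell at the localized controls can therefore be made arbitrarily large. Since $\delta$ does not depend on the switch, the switch can be chosen first and $\Lambda$ afterwards.

\subsection{Any number of returns at linear cell length}\label{sec:linear}
At every $E=e_i$, a clean segment of $p$ sites is transparent: $S(E)^p=\pm\Id$. This is the type of resonance familiar from random-dimer and polymer models \cite{Dunlap,JSS}. Changing one end site of the segment produces a shear that is, up to sign, the same for all $i$:
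\begin{equation}
\begin{aligned}
S(E+u)S(E)^{p-1}&=\pm U_+(u),\\
S(E)^{p-1}S(E-u)&=\pm U_-(u),
\end{aligned}\label{eq:shears}
\end{equation}
where $U_+(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and $U_-(u)=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$. The argument $u$ may be any affine function of $g$.

The dimer factor in Eq.~\eqref{eq:Z} can now be cancelled exactly. We have
\begin{equation}
\begin{aligned}
S(2E)^{-1}&=S(E)^{-1}S(0)S(E)^{-1},\\
S(0)&=U_+(-1)U_-(1)U_+(-1),
\end{aligned}\label{eq:cancel}
\end{equation}
and $S(e_i)^{-1}=\pm S(e_i)^{p-1}$, so $5p-2$ spacers realize $\pm S(2e_i)^{-1}$ for all $i$ at once. We follow them by $N+1$ copies of the $3p$-site block
\begin{equation}
U_+(\rho g-\rho)\,U_-(1/\rho)\,U_+(-\rho)=\begin{pmatrix}g&-\rho\\1/\rho&0\end{pmatrix},
\end{equation}
with $0<\rho\le1$. Let $q_n$ be the Chebyshev polynomials defined by $q_n(2\cos\phi)=\sin[(n+1)\phi]/\sin\phi$. Then
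\begin{equation}
Z(e_i,g)=\pm\begin{pmatrix}q_{N+1}(g)&-\rho\,q_N(g)\\q_N(g)/\rho&-q_{N-1}(g)\end{pmatrix}.\label{eq:cheb}
\end{equation}
This equals $\pm\Id$ at the $N$ zeros of $q_N$,
\begin{equation}
g_k=-2\cos\frac{\pi k}{N+1},\qquad k=1,\ldots,N,\label{eq:gk}
\end{equation}
so Eq.~\eqref{eq:switchC} applies there. On a compact set avoiding these zeros, $|Z_2|$ stays bounded while $|Z_1|\ge|q_N|/\rho$. Equation~\eqref{eq:switchL} then applies for small $\rho$. Neither $\rho$ nor $\Lambda$ affects the length $d=(3N+8)p+1$, and Eq.~\eqref{eq:sizes} gives $\kappa\le13p^3N$.

We have proved the following. \emph{Let $N\ge1$ and $p\ge7$, and fix any compact set of controls that avoids the points \eqref{eq:gk}. There are a design with $\kappa\le13p^3N$ and a selection of weight greater than $1-6/p$ that is entirely C near each $g_k$ and entirely L on the compact set.} In particular, it makes $N$ returns. Together with Eq.~\eqref{eq:countbound}, this shows that for each fixed $0<\mathcal W<1$, the shortest cell allowing $N$ returns of weight at least $\mathcal W$ has length of order exactly $N$.

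\subsection{Prescribed phase diagrams}\label{sec:universal}
Longer switches can treat the minibands differently and follow any dependence on $g$. Appendix~\ref{app:words} shows that, for every continuous real function $y(e_i,g)$ on a compact control interval, some switch makes $Z(e_i,g)$ uniformly as close as desired to $U_-(y(e_i,g))$. The argument adapts the Lie-bracket method of ensemble control \cite{LiKhaneja}.

It yields a general design statement. \emph{Let $\mathcal C$ and $\mathcal L$ be disjoint compact subsets of $[0,1]\times\mathbb R$, and let $\epsilon>0$. There are a design and a selection $F$ of weight greater than $1-\epsilon$ such that every $f\in F$ is C at $g$ whenever $(f,g)\in\mathcal C$, and L whenever $(f,g)\in\mathcal L$.}

To prove this, choose $p\ge7$ with $6/p<\epsilon$ and $3/p<\operatorname{dist}(\mathcal C,\mathcal L)$. For any switch, Eq.~\eqref{eq:sizes} gives $p+1<\kappa/M<p+2$. Labels in $F_i$ obey $(i-1)M<\kappa f<iM$, so they lie in the strip
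\begin{equation}
(i-3)/p\le f\le i/p.
\end{equation}
Project the parts of $\mathcal C$ and $\mathcal L$ in this strip onto the $g$ axis. The two projections are compact, and they are disjoint because the strip is narrower than the distance between the sets. Choose a continuous $y(e_i,\cdot)$ equal to $0$ on the first and to $4/\delta$ on the second. The matrix $U_-(y)$ satisfies the hypotheses of Eqs.~\eqref{eq:switchC} and~\eqref{eq:switchL}, respectively, with a uniform margin. A sufficiently accurate switch satisfies them too, and taking $\Lambda$ large completes the proof.

For example, let $\mathcal C$ be $[0,1]$ times any finite union of closed control windows. Let $\mathcal L$ be $[0,1]$ times the rest of a compact control range, with small neighborhoods of the windows removed. All entry and exit controls of the infinite chain are then placed independently, to any tolerance, for more than a fraction $1-\epsilon$ of the spectrum.

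\section{Discussion and conclusions}
The critical labels of the spacer-decorated chain are fixed by its edge couplings through one design-independent function. This gives the sharp limit $1/\kappa$ for a returning interval, the optimal linear cost in cell length for $N$ returns of a macroscopic fraction, and a way to prescribe the phase diagram. The small weight and the three returns of the first example \cite{Source} are therefore not intrinsic to spacer control. What is intrinsic is the set of pinned labels, which divides any large returning fraction into many intervals.

Several limitations remain. The barrier heights are taken sufficiently large and are not optimized. They produce closely spaced levels, and in Secs.~\ref{sec:interval} and~\ref{sec:linear} narrow control windows, so we make no claim of immediate experimental access. The prescribed diagrams come without a bound on $\kappa$, and their boundaries are placed to a tolerance. The largest number of returns of one interval is located only between $\kappa e^{c_0\sqrt{\ln\kappa}}$ and $\kappa(\kappa-1)/2$. Finally, the identification of C and L with spectral types uses the golden-frequency classification of Ref.~\cite{Source}.

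For smaller arrays, Eq.~\eqref{eq:law} suggests a direct procedure: minimize the two edge couplings of a band within the available range of on-site energies. This requires only the $\kappa$-site cell, with no diagonalization of a long quasiperiodic chain.

\appendix
\section{IDS identity and its consequences}\label{app:ids}
\subsection{Reference bands}
The $(1,1)$ entry of a product of matrices $S(E-u)$ is the characteristic polynomial of the corresponding open chain. Equations~\eqref{eq:A} and~\eqref{eq:tau} give
\begin{equation}
\begin{aligned}
\tau&=[S(E)PS(E)]_{11},\\
\Delta&=-[S(E)P]_{11}-[PS(E)]_{11}.
\end{aligned}
\end{equation}
Thus $\tau=\det(E-T)$, and $-\Delta$ is the sum of the two principal minors of $E-T$ with one end site deleted. Cramer's rule gives Eq.~\eqref{eq:resolvent}. The total degrees of $\tau$ and $\Delta$ in $(E,g)$ are $\kappa$ and $\kappa-1$, and the leading coefficient of $\Delta$ in $E$ is $-2$.

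Let $\phi$ be the eigenvector of $T$ at $\mu_j$. Its end components are nonzero. Since $\sigma\Delta=-(G_{11}+G_{\kappa\kappa})/|G_{1\kappa}|$, we have
\begin{equation}
\lim_{E\to\mu_j\pm0}\sigma\Delta=\mp\frac{\phi_1^2+\phi_\kappa^2}{|\phi_1\phi_\kappa|},
\end{equation}
which has modulus at least $2$. Hence $\Delta$ takes each value in $(-2,2)$ in each of the $\kappa-1$ intervals $(\mu_j,\mu_{j+1})$. By its degree, it does so exactly once there and nowhere else. This proves Eq.~\eqref{eq:interlace}, with $\sigma\Delta$ increasing from $-2$ to $2$ across each band. The edges exhaust the roots of $\Delta^2-4$ and depend continuously on the parameters.

\subsection{Inertia count}
Take a phase with all $J_n\ne0$. Join $n+1$ copies of $T$ by the dimer terms $J_1,\ldots,J_n$. The resulting matrix is $H_n=H_0+\Gamma J\Gamma^{\mathsf T}$, where $H_0$ is the direct sum of the copies, $J=\operatorname{diag}(J_1,\ldots,J_n)$, and $\Gamma$ has columns $|s_1\rangle,\ldots,|s_n\rangle$. It differs from a restriction of $H$ only at its two end sites. Equation~\eqref{eq:resolvent} gives
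\begin{equation}
\Gamma^{\mathsf T}(E-H_0)^{-1}\Gamma=(K-\Delta)/\tau,
\end{equation}
with $K$ restricted to $n$ cells.

Let $n_-$ count negative eigenvalues. By Haynsworth's formula \cite{Haynsworth}, $n_-$ of a symmetric matrix is the sum of $n_-$ of an invertible diagonal block and $n_-$ of its Schur complement. Apply it to both diagonal blocks of
\begin{equation}
\begin{pmatrix}H_0-E&\Gamma\\\Gamma^{\mathsf T}&-J^{-1}\end{pmatrix}.
\end{equation}
The result is
\begin{multline}
n_-(H_n-E)+\#\{k:J_k>0\}\\
=(n+1)j+n_-\bigl(\sigma K-|\tau|J^{-1}-\sigma\Delta\bigr).\label{eq:inertia}
\end{multline}
The gauge change $y_k\mapsto(-1)^ky_k$ replaces $\sigma K$ by $K$. Cutting a bond changes an eigenvalue count by at most one, so the normalized counts for the secant operator converge for almost every phase by the ergodic theorem. The limit defines $\nu_b$. Half of the $J_k$ are positive asymptotically, so dividing Eq.~\eqref{eq:inertia} by $n$ proves Eq.~\eqref{eq:IDS}.

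\subsection{Properties of the secant IDS}
Let $b>0$. The form $K-b/J-x$ is negative on vectors supported where $0<J_k<b/(2+|x|)$, and positive on vectors supported where $0<-J_k<b/(2+|x|)$. Both sets have positive density, so $0<\nu_b(x)<1$. With continuity of $\mathcal N_g$, this proves Eq.~\eqref{eq:pinned}.

If $b>4+2|x|$, the two sets cover all sites and $\nu_b(x)=\tfrac12$. Thus $\mathcal N_g$ is constant near any energy with $|\tau|>4+2|\Delta|$. Such an energy cannot be a quantile, which proves Eq.~\eqref{eq:quantile}. Taking $x=-2$ shows that $m(b)=0$ for $b>8$.

The gauge change combined with $\theta\mapsto\theta+\pi$ reverses the sign of the secant operator. Its finite-volume eigenvalues are simple, so $\nu_b(2)=1-\nu_b(-2)$. Equation~\eqref{eq:law} follows when $b_j^\pm>0$. When an edge coupling vanishes, the edge is $\mu_j$ or $\mu_{j+1}$, and Eq.~\eqref{eq:law} follows from Eq.~\eqref{eq:pinned} and $m(0)=\tfrac12$.

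The number $\nu_b(-2)$ is the density of negative eigenvalues of $(K+2)/b-1/J$. Since $K+2\ge0$, it is nondecreasing in $b$. Hence $m$ is nonincreasing and nonnegative.

For $0<b\le8$, set $\eta=b^{1/3}$ and delete the sites with $0<J_k<\eta$. Their density is $\pi^{-1}\arcsin(\eta/2)\le\eta/4$. On the remaining sites $-b/J_k\ge-\eta^2$. Eigenvalue interlacing therefore gives
\begin{equation}
\nu_b(-2)\le\frac\eta4+\nu_0(-2+\eta^2)=\frac\eta4+\frac2\pi\arcsin\frac\eta2\le\frac{3\eta}4.
\end{equation}
This completes the proof of Eq.~\eqref{eq:m}.

\section{Bounds on the number of returns}\label{app:bounds}
Let $F$ make $N$ returns. For $0<s<\tfrac12$, let $\mathcal E(s)$ be the set of edges $B_j^\pm$ for which $(j\pm s)/\kappa$ is interior to $F$. All labels of $F$ lie between the first and last pinned labels, so
\begin{equation}
\mathcal W=\frac1\kappa\int_0^{1/2}|\mathcal E(s)|\,\mathrm ds.\label{eq:layers}
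\end{equation}
Fix $s$ with $\mathcal E(s)$ nonempty. For each of its edges, Eq.~\eqref{eq:law} implies
\begin{equation}
m\bigl(b_j^\pm(g_k)\bigr)>s\ge m\bigl(b_j^\pm(g_k')\bigr).
\end{equation}
The first inequality holds because a label slightly farther from $j/\kappa$ is still C at $g_k$. The second holds because $(j\pm s)/\kappa$ is not C at $g_k'$.

Since $m$ is nonincreasing, an open interval of values $b>0$ separates all these couplings at the $g_k$ from all those at the $g_k'$. For such $b$, each edge in $\mathcal E(s)$ has $|\tau|=b$ at $2N-1$ or more controls. Different edges give different points $(E,g)$, because two edges can coincide only where $\tau=0$.

A nonconstant polynomial divides $\tau-c$ for at most one constant $c$. We can therefore choose $b$ so that $\Delta^2-4$ and $\tau^2-b^2$ have no common factor. B\'ezout's theorem bounds the number of common zeros by the product of the degrees, which gives
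\begin{equation}
(2N-1)\,|\mathcal E(s)|\le4\kappa(\kappa-1).
\end{equation}
Equation~\eqref{eq:layers} yields $(2N-1)\mathcal W\le2(\kappa-1)$, hence $N\mathcal W<\kappa$. Along a single edge the signs of $\Delta$ and of the nonzero values of $\tau$ are fixed. The same argument then gives $2N-1\le\kappa(\kappa-1)$. The right side is even, so $N\le\kappa(\kappa-1)/2$.

\section{Barrier limit and halving lines}\label{app:barrier}
At bounded energy, eliminating the barrier site adds to $T_{\rm L}\oplus T_{\rm R}$ a perturbation of norm $2/(\Lambda-E)$. Hence $\mu_i=\lambda_i+O(1/\Lambda)$ for $i\le\kappa-1$, while $\mu_\kappa=\Lambda+O(1)$.

If $\lambda_j=\lambda_{j+1}$, two factors of $\tau=\prod_i(E-\mu_i)$ are $O(1/\Lambda)$ on $[\mu_j,\mu_{j+1}]$. One factor is $O(\Lambda)$ and the rest are bounded. Thus $\tau=O(1/\Lambda)$ on band $j$.

Suppose instead that $\lambda_j<\lambda_{j+1}$. Locally uniformly between these energies,
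\begin{equation}
\tau/\Lambda\to-\chi(E),\qquad \Delta/\Lambda\to\chi(E)\,\mathcal M(E).
\end{equation}
Here $\chi=\det(E-T_{\rm L})\det(E-T_{\rm R})$, and $\mathcal M$ is the sum of the diagonal resolvent entries of the two blocks at their outer ends. The function $\mathcal M$ has a pole of positive residue at every $\lambda_i$. It therefore changes sign at one point $E_0\in(\lambda_j,\lambda_{j+1})$. Take a small closed interval around $E_0$. For large $\Lambda$ it lies in $(\mu_j,\mu_{j+1})$, and $\Delta$ has opposite signs and modulus greater than $2$ at its ends. It thus contains band $j$. On this interval $|\tau|$ grows in proportion to $\Lambda$, which proves Eq.~\eqref{eq:dichotomy}.

A halving line of an $n$-point set passes through two of the points and has $n/2-1$ points on each side. T\'oth proved that, for some $c_1>0$ and all large even $n$, there are planar sets with no three points collinear and at least $ne^{c_1\sqrt{\ln n}}$ halving lines \cite{Toth}. Rotate such a set so that its abscissas are distinct, and map each point $(v,w)$ to the function $w+vg$. Each halving line becomes a crossing of two functions with exactly $n/2-1$ others below it. Distinct crossings of this kind occur at distinct $g$, because no three graphs are concurrent.

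Assign the functions to the left and right blocks so that at least half of these crossings involve both blocks. A random assignment achieves this on average, so such an assignment exists. Add a common constant to make all functions at least $1$ on a compact interval containing the crossings in its interior. Multiply them by $R$ and use them as spacer energies. With the barrier and the two dimer sites, $\kappa=n+3$.

By Weyl's inequality, the ordered eigenvalues of each block are within $2$ of its ordered diagonal entries. Surround the retained crossings by small disjoint control intervals. For large $R$, on each interval one eigenvalue of each block follows the crossing pair, exactly $n/2+1$ eigenvalues lie below both, and the rest lie above. The pair is therefore $\lambda_j,\lambda_{j+1}$ with the same $j=n/2+2$ on every interval. The left and right levels have opposite orders at the two ends. They coincide somewhere inside and differ at the right end, so Eq.~\eqref{eq:dichotomy} gives one return per interval. For $\kappa=n+4$, add one function lying above all the others on the control range. This proves the superlinear bound in Sec.~\ref{sec:long} for any $c_0<c_1$.

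\section{Sector assignment by the switch}\label{app:wells}
The transfer matrix of one well is $V=S(E-\Lambda)S(E)^{p-1}S(E-\Lambda)$, and $A=V^MZ$. We first locate the selected labels within the minibands and then estimate $\tau$.

\subsection{Location of the selected labels}
The periodic array of wells has $p+1$ minibands. On each, $\Tr V=2\cos\vartheta$ is strictly monotonic, and each of the $p$ closed gaps contains one zero of $V_{21}$ \cite{Teschl}. As $\Lambda\to+\infty$, the lowest $p-1$ eigenvalues of the Bloch matrix tend, uniformly in the Bloch phase, to those of the open chain of $p-1$ clean sites. Thus miniband $i\le p-1$ shrinks to $e_i\in(-2,2)$.

The open chain formed by the first $M(p+1)-1$ sites of the array has the characteristic polynomial
\begin{equation}
(V^M)_{21}=V_{21}\,\frac{\sin M\vartheta}{\sin\vartheta}.
\end{equation}
Call its ordered eigenvalues $\xi_1,\xi_2,\ldots$. For $1\le k\le M-1$, the eigenvalue $\xi_{(i-1)M+k}$ lies in miniband $i$ and has $|\Tr V|=2|\cos(\pi k/M)|$. This chain is obtained from $T$ by deleting $d$ sites, so interlacing gives
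\begin{equation}
\xi_{j-d}\le\mu_j<\mu_{j+1}\le\xi_{j+1}.
\end{equation}
For every index $j$ used in $F_i$, the interval $[\mu_j,\mu_{j+1}]$ therefore lies in miniband $i$, and on it
\begin{equation}
|\Tr V|\le2\cos(\pi d/M)=2\cos(\pi/p).\label{eq:elliptic}
\end{equation}
All estimates below refer to these energies. We take $\Lambda$ large enough that they satisfy $|E|\le2$.

\subsection{Estimates at the selected energies}
Direct multiplication gives $V_{12}=-V_{21}$ and $V_{22}=-q_{p-1}(E)$. Thus $|V_{22}|\le p$, $|V_{11}|\le p+2$, and $V_{21}^2=1-V_{11}V_{22}\le(p+1)^2$. With Eq.~\eqref{eq:elliptic}, this confines $V$ to a compact set of elliptic matrices that depends only on $p$. Consequently
\begin{equation}
V=QOQ^{-1},\qquad \|Q\|\,\|Q^{-1}\|\le c,
\end{equation}
where $O$ is a rotation and $c\ge1$ depends only on $p$. In particular, $\|V^{\pm M}\|\le c$.

Choose $\delta>0$ with
\begin{equation}
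20c^2\delta<\Bigl(\frac2{3p}\Bigr)^3,\qquad \frac1{2c\delta}>4+5\Delta_0.\label{eq:delta}
\end{equation}
These conditions imply $\delta\le\tfrac14$ and $18c^2\delta\le1$. The matrix $Z$ is polynomial in $(E,g)$ and does not involve $\Lambda$. For large $\Lambda$ we therefore have $\|Z(E,g)-Z(e_i,g)\|\le\delta$ throughout miniband $i$ and the compact set of controls.

Under the hypothesis of Eq.~\eqref{eq:switchC}, $Z(E,g)$ is within $2\delta$ of $\pm\Id$. Hence $A'=Q^{-1}AQ=O^MQ^{-1}ZQ$ has norm at most $1+2c\delta$. At a reference-band edge its trace is $\pm2$, so it is orthogonally similar to $\pm U_+(x)$ with
\begin{equation}
|x|=\|A'\|-\|A'\|^{-1}\le4c\delta.
\end{equation}
It follows that $\|A\mp\Id\|\le4c^2\delta$. Adding a multiple of $\Id$ to $A$ does not change $\tau$ in Eq.~\eqref{eq:tau}. Therefore
\begin{equation}
b_j^\pm\le(1+E^2)\,4c^2\delta\le20c^2\delta,
\end{equation}
and Eq.~\eqref{eq:critC} with $\epsilon=1/p$ shows that $F_i$ is C.

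Under the hypothesis of Eq.~\eqref{eq:switchL}, the columns at energy $E$ satisfy $|Z_1|\ge(1+|Z_2|)/(2\delta)$, where we used $\delta\le\tfrac14$. The columns $A_1,A_2$ of $A$ obey $|A_1|\ge|Z_1|/c$ and $|A_2|\le c|Z_2|$. From
\begin{equation}
\begin{aligned}
A_{11}&=\Delta-A_{22},\\
A_{21}&=\tau+E(A_{11}-A_{22})+E^2A_{12},
\end{aligned}
\end{equation}
and $|E|\le2$, we obtain $|A_1|\le|\tau|+3|\Delta|+9|A_2|$. Hence
\begin{equation}
|\tau|+3|\Delta|\ge\frac{1+|Z_2|}{2c\delta}-9c|Z_2|\ge\frac1{2c\delta}.
\end{equation}
On the reference band this implies the hypothesis of Eq.~\eqref{eq:critL}. At a quantile, Eq.~\eqref{eq:quantile} bounds the left side by $4+5|\Delta|$, and Eq.~\eqref{eq:delta} gives $|\Delta|>\Delta_0$.

\section{Approximation of a prescribed switch}\label{app:words}
Let $X$ be the product of $\{e_1,\ldots,e_{p-1}\}$ with a compact control interval. A \emph{word} is a finite product of factors $S(E-w-vg)$, viewed as a function from $X$ to $SL(2,\mathbb R)$.

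On $X$ we have $S(E)^{2p}=\Id$. Equation~\eqref{eq:shears}, with $2p$ in place of $p$, shows that $U_\pm(w+vg)$ are words, with no sign ambiguity. So is the inverse $S(E-u)^{-1}=S(E)^{2p-1}U_+(u)$ of each factor. The words thus form a group. It contains every constant matrix in $SL(2,\mathbb R)$, since constant shears generate them. It also contains $U_+(E)=S(E)S(0)^{-1}$. Conjugation by constant diagonal matrices and inversion then give $U_+(tE)$ for every real $t$.

Let $\mathcal G$ be the uniform closure of this group. Let $\mathfrak g$ be the set of continuous real traceless matrix functions $Y$ on $X$ with $e^{tY}\in\mathcal G$ for all real $t$. The product formulas
\begin{equation}
\begin{aligned}
e^{Y+Y'}&=\lim_{n\to\infty}\bigl(e^{Y/n}e^{Y'/n}\bigr)^n,\\
e^{[Y,Y']}&=\lim_{n\to\infty}\bigl(e^{Y/n}e^{Y'/n}e^{-Y/n}e^{-Y'/n}\bigr)^{n^2}
\end{aligned}
\end{equation}
converge uniformly on $X$, so $\mathfrak g$ is a closed Lie algebra.

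Write $U_\pm(y)=e^{y\sigma_\pm}$, and let $\mathcal A$ be the closed linear space of functions $y$ with $y\sigma_-\in\mathfrak g$. Conjugation by $S(0)$ shows that this condition is equivalent to $y\sigma_+\in\mathfrak g$. Thus $\mathcal A$ contains $1$, $g$, and $E$. It is closed under multiplication because
\begin{equation}
\bigl[[x\sigma_+,y\sigma_-],\sigma_-\bigr]=-2xy\,\sigma_-.
\end{equation}
By the Stone--Weierstrass theorem, $\mathcal A$ contains every continuous real function on $X$, so $U_-(y)\in\mathcal G$ for every such $y$. By Eq.~\eqref{eq:cancel}, $-S(2E)^{-1}$ is a word. Hence words approximate $-U_-(y)S(2E)^{-1}$ uniformly. Using such a word as the switch in Eq.~\eqref{eq:Z} makes $Z$ uniformly close to $U_-(y)$, as required.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Absence of diffusion in certain random lattices, Phys. Rev. \textbf{109}, 1492 (1958).
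\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Scaling theory of localization: Absence of quantum diffusion in two dimensions, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{AubryAndre} S. Aubry and G. Andr\'e, Analyticity breaking and Anderson localization in incommensurate lattices, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{Jitomirskaya} S. Y. Jitomirskaya, Metal-insulator transition for the almost Mathieu operator, Ann. Math. \textbf{150}, 1159 (1999).
\bibitem{WangMosaic} Y. Wang et al., One-dimensional quasiperiodic mosaic lattice with exact mobility edges, Phys. Rev. Lett. \textbf{125}, 196604 (2020).
\bibitem{Liu} T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, Anomalous mobility edges in one-dimensional quasiperiodic models, SciPost Phys. \textbf{12}, 027 (2022).
\bibitem{Zhou} X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, Exact new mobility edges between critical and localized states, Phys. Rev. Lett. \textbf{131}, 176401 (2023).
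\bibitem{WangZhou} Y. Wang and Q. Zhou, Exact new mobility edges, arXiv:2501.17523.
\bibitem{Huang} W. Huang et al., Experimental observation of exact quantum critical states, arXiv:2502.19185.
\bibitem{Roy} S. Roy, T. Mishra, B. Tanatar, and S. Basu, Reentrant localization transition in a quasiperiodic chain, Phys. Rev. Lett. \textbf{126}, 106803 (2021).
\bibitem{Padhan} A. Padhan, M. K. Giri, S. Mondal, and T. Mishra, Emergence of multiple localization transitions in a one-dimensional quasiperiodic lattice, Phys. Rev. B \textbf{105}, L220201 (2022).
\bibitem{ChangPRA} P.-J. Chang et al., Dimer-driven multiple reentrant localization with composite potential, Phys. Rev. A \textbf{113}, 012206 (2026).
\bibitem{Allard} T. F. Allard and G. Weick, Reentrant localization transition in a dimerized quasiperiodic dipolar chain, J. Phys.: Condens. Matter \textbf{38}, 225401 (2026).
\bibitem{Wei} X. Wei, Z. Xie, T. Liu, G. Xianlong, and Y. Zhang, Distinct reentrant transitions in a quasi-periodic Raman lattice, arXiv:2607.17104.
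\bibitem{ChangMechanism} P.-J. Chang, Q. Lu, W. Yang, D. Ruan, and G.-L. Long, Microscopic mechanism and control of reentrant localization, arXiv:2610.39961.
\bibitem{Yildiz} T. Yildiz and B. Tanatar, Analytical treatment of reentrant localization via Lyapunov branch structure, arXiv:2611.18009.
\bibitem{Source} X. Wang, P.-J. Chang, D. Ruan, and G.-L. Long, Critical--localized reentry under periodic spacer control, arXiv:2611.23796.
\bibitem{Toth} G. T\'oth, Point sets with many $k$-sets, Discrete Comput. Geom. \textbf{26}, 187 (2001).
\bibitem{Dunlap} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Absence of localization in a random-dimer model, Phys. Rev. Lett. \textbf{65}, 88 (1990).
\bibitem{JSS} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Delocalization in random polymer models, Commun. Math. Phys. \textbf{233}, 27 (2003).
\bibitem{LiKhaneja} J.-S. Li and N. Khaneja, Control of inhomogeneous quantum ensembles, Phys. Rev. A \textbf{73}, 030302(R) (2006).
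\bibitem{Haynsworth} E. V. Haynsworth, Determination of the inertia of a partitioned Hermitian matrix, Linear Algebra Appl. \textbf{1}, 73 (1968).
\bibitem{Teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices} (American Mathematical Society, Providence, 2000), Chap.~7.
\end{thebibliography}
\end{document}
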